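# Exponential sign problems of fixed dimension are in P/poly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many numerical problems ask for the sign of a number that has a short description but may be doubly exponentially close to zero. For sums of square roots of unary integers, Balaji and Datta showed that polynomial advice can replace the missing separation bound. Their argument needs the irrational numbers to be the same for all inputs of a given length. We show that advice still suffices when these numbers depend on a fixed number of binary inputs. For every set definable in the real exponential field, exact membership of rational and algebraic points is in P/poly. No number-theoretic conjecture is used. For every fixed $k$, this gives polynomial-size circuits for PosSLP with $k$ additions, for sign evaluation and real root counting of polynomials with $k$ terms, and for positivity of powers of $k\times k$ matrices. It also covers problems that are not known to be decidable. The general Sum of Square Roots problem remains open.

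## 1 Introduction

The problem PosSLP takes an arithmetic circuit over $\{+,-,\times\}$ with integer inputs and asks whether its value is positive. It captures polynomial-time computation with exact arithmetic [ABKM09]. The Sum of Square Roots problem (SSR), which asks for the sign of $\sum_i\pm\sqrt{a_i}$, reduces to it and goes back to Garey, Graham and Johnson [GGJ76]. Neither problem is known to lie in the polynomial hierarchy or in P/poly. Numerical approximation fails because the known *separation bounds* allow a non-zero value to be doubly exponentially small.

This difficulty already appears when the input is a handful of binary numbers. Koiran [Koi19] asked whether the sign of a trinomial $c_1+c_2x^a+c_3x^b$ at a rational point can be found in polynomial time. The same question arises for an entry of $A^N$, where $A$ is a small matrix and $N$ is written in binary. For the inequality $e^{e^a}>b$ with rational inputs $a,b$, we do not even know an unconditional decision procedure. This paper gives polynomial-size circuits for all of these problems by one argument.

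### Prior work

Allender et al. [ABKM09], building on Tiwari [Tiw92], placed PosSLP and SSR in the counting hierarchy. Meiburg [Mei26] recently lowered the bound to $\mathrm{BPP}^{\mathrm{PP}}\cap\mathrm{P}^{\mathrm{NP}^{\mathrm{PP}}}$.

Balaji and Datta [BD23] showed that SSR with unary radicands is in P/poly. With unary radicands, the instances of one length are integer linear forms evaluated at a single real vector. Muroga's theorem on threshold functions [Mur71] then replaces that vector by a short integer one. They asked whether the same bound holds for binary radicands, where the vector varies with the input.

For inputs consisting of a few binary numbers, polynomial-time algorithms are known in special cases, mostly through Baker's theorem on linear forms in logarithms.

- The sign of a sparse polynomial at an *integer* is computable in polynomial time [CKS99]. At rational points, Boniface, Deng and Rojas [BDR22] solved Koiran's problem for most trinomials.
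- Real roots of trinomials can be counted in polynomial time [BRS09]. For four terms this is known for most inputs [BHPR11].
- Galby, Ouaknine and Worrell [GOW15] gave polynomial-time algorithms for positivity of matrix powers in dimensions two and three.

### Our work

Let $\mathbb R_{\exp}=(\mathbb R,+,\times,<,\exp)$. For $S\subseteq\mathbb R^n$, let $\mathrm{Mem}(S)$ be the problem of deciding whether a given point with real algebraic coordinates lies in $S$. Each coordinate is given by a densely written integer polynomial and a rational isolating interval. We work with *sub-Pfaffian* sets, defined in Section 2. They include every set that is first-order definable in $\mathbb R_{\exp}$ with real parameters.

**Theorem 1.** *For every sub-Pfaffian set $S\subseteq\mathbb R^n$, the problem $\mathrm{Mem}(S)$ is in $\mathrm{P/poly}$. On rational points it is in $\mathrm{TC}^0/\mathrm{poly}$.*

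Membership is decided exactly, including on the boundary of $S$. For example, comparing $e^{e^a}$ with $b$, or comparing two power towers of fixed height with binary entries, is in $\mathrm{TC}^0/\mathrm{poly}$. The main applications are the following.

**Theorem 2.** *For every fixed $k$, the following problems have polynomial-size circuits. All coefficients and exponents are written in binary.*

1. *PosSLP for circuits with at most $k$ integer inputs, at most $k$ additions and subtractions, and any number of multiplications.*
2. *Given a non-zero $f\in\mathbb Z[x]$ with at most $k$ terms: find its sign at a given rational point, count its distinct real roots, and compute them to $\ell$ binary places, with $\ell$ in unary. Also, decide real feasibility of polynomial equations and inequalities with at most $k$ variables and $k$ terms in total.*
3. *Given a square rational matrix $A$ with at most $k$ distinct eigenvalues, a rational linear form $f$, a rational $t$ and $N\in\mathbb N$, decide whether $f(A^N)\ge t$. This includes all $k\times k$ matrices.*
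4. *Find the sign of $\sum_{i=1}^k c_ia_i^{q_i}$ or of $\sum_{i=1}^k c_i\cos(2\pi q_i)$, for rationals $c_i$, $q_i$ and $a_i>0$.*

For general fixed $k$, we know of no earlier result placing any of these four in P/poly or in the polynomial hierarchy. Item 2 answers Koiran's question non-uniformly, for any fixed number of terms. By the Karp–Lipton theorem, none of these problems is NP-hard unless the polynomial hierarchy collapses.

Theorem 1 follows from a geometric statement: on inputs of bounded size, $S$ agrees with a semialgebraic set that has a short description. Say that a real number has *size at most $L$* if it is a root of a non-zero integer polynomial of degree at most $L$ whose coefficients have absolute value at most $2^L$.

**Theorem 3.** *For every sub-Pfaffian $S\subseteq\mathbb R^n$ there is a constant $C$ with the following property. For each $L\ge2$ there are at most $L^C$ integer polynomials, of degree at most $L^C$ and with coefficients of at most $L^C$ bits, whose signs at $x$ determine whether $x\in S$, for every $x$ with coordinates of size at most $L$.*

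A first attempt would be to approximate $S$ and to list the inputs that are too close to its boundary. This fails because there can be exponentially many such inputs. For instance, $x^a+1$ and $y^b$ are nearly tied whenever $(x,a)=(y,b)$ and $x^a$ is huge.

Instead, we find polynomially many integer polynomials such that one of them is tiny at each boundary point. A non-zero value of such a polynomial at an input cannot be that tiny. So an input very close to the boundary lies *exactly* on one of a few algebraic hypersurfaces. On a hypersurface we drop a coordinate and recurse. The advice never has to record how small any quantity is.

We do not settle SSR or unrestricted PosSLP. The exponent $C$ depends on the dimension, and in those problems the dimension grows with the input. For the same reason, Theorem 1 does not contain the result of [BD23], which allows unbounded dimension but needs linear dependence on the input.

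### Related work

Our main tool is the parametrization lemma that Binyamini, Novikov and Zak [BNZ24] proved in order to settle Wilkie's conjecture. Their theorem counts algebraic points lying *on* a definable set. It does not address points near the set, or how to decide membership. We also borrow their device of truncating the exponential function.

Covering rational points by auxiliary hypersurfaces is due to Bombieri and Pila [BP89]. The pigeonhole form used here comes from Wilkie [Wil15] and [BNZ24]. Habegger [Hab18] applied auxiliary functions to points *near* definable sets, and obtained bounds subpolynomial in the height. Cheng [Che26] proved a polylogarithmic bound for grid points near the curve $1+2\cos2\pi x+2\cos2\pi y=0$. What is new here is the passage from these counting methods to a short description of membership, and the complexity bounds that follow.

For SSR with fixed radicands, Eisenbrand, Haeberle and Singer [EHS24] obtained an ineffective separation bound from the Subspace Theorem. Macintyre and Wilkie [MW96] showed that the theory of $\mathbb R_{\exp}$ is decidable if Schanuel's conjecture holds. We use neither result.

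## 2 Preliminaries

Throughout, $L\ge2$, and $\Sigma_n(L)$ is the finite set of points of $\mathbb R^n$ whose coordinates have size at most $L$. The number of variables is always a constant, and polynomial bounds may depend on it.

Let $\mathcal P$ be a finite family of integer polynomials. Its *length* is the number of bits needed to write all its members densely. A *sign set* of $\mathcal P$ is a non-empty set obtained by prescribing the sign ($-$, $0$ or $+$) of every member. We say that $\mathcal P$ *decides $S$ at size $L$* if any two points of $\Sigma_n(L)$ in the same sign set are both in $S$ or both outside $S$.

A function $f$ on an open interval is *Pfaffian* if there are analytic functions $f_1,\dots,f_l=f$ on that interval and real polynomials $p_i$ with $f_i'=p_i(x,f_1,\dots,f_i)$. Examples are $\exp$ and $\operatorname{erf}$ on $\mathbb R$, and $\tan$ on $(-\pi/2,\pi/2)$.

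We call a set *sub-Pfaffian* if it is defined by a formula built with $\wedge$, $\vee$ and $\exists$ from atoms
$$p(x)=0,\qquad p(x)>0,\qquad x_j=f(x_i),$$
where $p$ is a real polynomial and $f$ is Pfaffian. Such formulas may use sine and cosine on $[-2\pi,2\pi]$, since these are rational functions of $\tan(\theta/8)$.

**Proposition 4** (Wilkie [Wil96]). *Every set definable in $\mathbb R_{\exp}$ is definable by an existential formula. In particular, it is sub-Pfaffian.*

Let $\mathbb R_{\mathrm{rPfaff}}$ be the real field expanded by the Pfaffian functions restricted to compact boxes. This structure is o-minimal, so the boundary of a definable subset of $\mathbb R^n$ has dimension less than $n$ [vdD98]. Its definable sets carry a measure of complexity, consisting of a *format* $F$ and a *degree* $D$.

**Proposition 5** ([BV22]; [BNZ24, Sections 2 and 3]). *The sets definable in $\mathbb R_{\mathrm{rPfaff}}$ are covered by classes $\Omega(F,D)$, increasing in $F$ and $D$, with the following properties.*

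- *(a) For $P\in\mathbb R[x_1,\dots,x_n]$, the set $\{P=0\}$ is in $\Omega(n,\deg P)$.*
- *(b) The union and the intersection of $s$ subsets of $\mathbb R^n$ from $\Omega(F,D)$ are in $\Omega(F+1,sD)$.*
- *(c) A set defined from members of $\Omega(F,D)$ by a first-order formula of fixed shape is in $\Omega(O(1),\mathrm{poly}(D))$. The bounds depend only on $F$ and the shape.*
- *(d) The graph of a Pfaffian function restricted to a compact subinterval of its domain is in a class $\Omega(F,D)$ that does not depend on the subinterval.*

Part (d) holds because format and degree count variables, functions and degrees, and ignore coefficients. It is used in the same way in [BNZ24, proof of Corollary 1].

**Proposition 6** ([BNZ24, Lemma 2]). *Let $X\subseteq[0,1]^n$ be in $\Omega(F,D)$ and have dimension $\mu$. Let $r\in\mathbb N$ and $\varepsilon>0$. There are $\mathrm{poly}_F(D,r,|\log\varepsilon|)$ maps $\varphi:(0,1)^\mu\to X$ of class $C^r$ such that:*

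- *all their partial derivatives of order at most $r$ are bounded by $1$ in absolute value;*
- *every point of $X$ is within $\ell_\infty$-distance $\varepsilon$ of a point in one of their images.*

We write $\|P\|_1$ for the sum of the absolute values of the coefficients of $P$.

**Proposition 7** (Liouville's inequality). *Let $P\in\mathbb Z[x_1,\dots,x_n]$ have degree at most $d$ in each variable, and let $x\in\Sigma_n(L)$. If $P(x)\neq0$, then*
$$|P(x)|\ge\big(\|P\|_1\,4^{ndL}\big)^{-L^n}.$$

This is [Wal00, Proposition 3.14]. The coordinates of $x$ generate a field of degree at most $L^n$, and each has multiplicative Weil height at most $(L+1)2^L\le4^L$. It follows that the sign of $P(x)$ can be found in polynomial time by approximating $x$.

**Proposition 8** (Thom's lemma [BPR06]). *For a family of univariate real polynomials closed under differentiation, every sign set is a point or an open interval. In particular, distinct real roots of a non-zero polynomial are distinguished by the signs of its derivatives.*

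The last fact is a standard form of cylindrical algebraic decomposition.

**Proposition 9.** *Every finite family $\mathcal Q\subset\mathbb Z[x_1,\dots,x_n]$ is contained in a family $\mathcal Q^*$ whose sign sets are connected. The length of $\mathcal Q^*$ and the number of its sign sets are polynomial in the length of $\mathcal Q$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Close $\mathcal Q$ under $\partial/\partial x_n$ to obtain $\mathcal Q'$. Let $\mathcal E\subset\mathbb Z[x_1,\dots,x_{n-1}]$ be the Collins projection set of $\mathcal Q'$, which has polynomial length [BPR06, Section 11.1]. Put $\mathcal Q^*=\mathcal Q'\cup\mathcal E^*$.

Let $B$ be a sign set of $\mathcal E^*$. It is connected by induction. The real roots of the members of $\mathcal Q'$ therefore cut $B\times\mathbb R$ into polynomially many connected graphs and bands, on each of which $\mathcal Q'$ has constant signs [BPR06, Theorem 5.16]. By Thom's lemma, applied in one fibre, different graphs and bands have different signs. So these are exactly the sign sets of $\mathcal Q^*$ above $B$. ∎

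## 3 Non-uniform algorithms for sign problems

We first bring $S$ into a normal form. A given input length involves only finitely many points, so we may truncate the Pfaffian functions. The truncation may be enormous, but it does not affect format or degree. Put
$$\psi(x)=2^{-L-2}\big(x+2^{L+1}(1,\dots,1)\big).$$

**Proposition 10.** *For every sub-Pfaffian $S\subseteq\mathbb R^n$ there are constants $F,D$ with the following property. For every $L$ there is a set $S'\subseteq[0,1]^n$ in $\Omega(F,D)$ such that all $x\in\Sigma_n(L)$ satisfy*
$$\psi(x)\in\Sigma_n(6L^2)\qquad\text{and}\qquad x\in S\iff\psi(x)\in S'.$$

*Proof.* Exhaust the domain of each Pfaffian function in the formula for $S$ by an increasing sequence of compact intervals. Let $S_M$ be the set defined when each function is restricted to its $M$-th interval. The formula uses only $\wedge$, $\vee$ and $\exists$, so the sets $S_M$ increase and their union is $S$. Since $\Sigma_n(L)$ is finite, some $S_M$ agrees with $S$ on it.

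Take $S'=\psi(S_M)\cap[0,1]^n$. By Proposition 5, its format and degree are bounded independently of $M$ and $L$.

Let $\alpha$ have size at most $L$, as witnessed by a polynomial $g$. Cauchy's bound gives $|\alpha|\le2^{L+1}$, so $\psi$ maps $\Sigma_n(L)$ into $[0,1]^n$. The image of $\alpha$ is a root of $g(2^{L+2}u-2^{L+1})$. The coefficients of this polynomial are at most $(L+1)2^L2^{L(L+3)}\le2^{6L^2}$ in absolute value. ∎

### 3.1 Trapping the boundary via auxiliary polynomials

We now enclose a set of lower dimension in thin neighbourhoods of a few hypersurfaces. Any input inside one of these neighbourhoods lies on the hypersurface itself.

**Proposition 11.** *Fix $n\ge1$ and $F$. Let $X\subseteq[0,1]^n$ be in $\Omega(F,D)$, with $\dim X<n$. There are a positive integer $T\le\mathrm{poly}(L)$ and a family of non-zero integer polynomials $P_1,\dots,P_s$ of length $\mathrm{poly}(D,L)$ such that:*

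- *(i) every $x\in X$ satisfies $|P_j(x)|<2^{-T}$ for some $j$;*
- *(ii) for every $j$ and every $x\in\Sigma_n(L)$, either $P_j(x)=0$ or $|P_j(x)|>2^{-T}$.*

*Proof.* We may assume that $X$ is non-empty. Set
$$w=48n^2L^{n+1},\qquad d=3w^n,\qquad r=wd,\qquad T=r/2,\qquad A=2^{6n^2d}.$$
Then $A\le2^{r/8}$. Call an integer polynomial *admissible* if it has degree less than $d$ in each variable and coefficients of absolute value less than $2^d$.

Every admissible $P$ satisfies (ii). Indeed, $\|P\|_1\le d^n2^d\le2^{(n+1)d}$. By Proposition 7, a non-zero value on $\Sigma_n(L)$ has absolute value at least
$$2^{-L^n(n+1+2nL)d}\ge2^{-4nL^{n+1}d}>2^{-T}.$$
Moreover, on the polydisc $\Delta=\{z\in\mathbb C^n:|z_i|\le8^n\}$, an admissible $P$ satisfies
$$|P|,\ |\partial_iP|\ \le\ d^{n+1}2^d8^{n^2d}\ \le\ A. \tag{1}$$

Apply Proposition 6 with this $r$ and with $\varepsilon=2^{-r}$. It gives $\mathrm{poly}(D,L)$ maps from $(0,1)^\mu$ to $X$, where $\mu\le n-1$. We construct one admissible polynomial for each map $\varphi$.

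*Taylor approximation.* Let $c$ be the centre of $(0,1)^\mu$. Let $p(\tau)$ consist of the terms of order less than $r$ in the Taylor expansion of $\varphi(c+\tau)$. For real $\tau$ with $\|\tau\|_\infty<1/2$, Taylor's theorem gives
$$\|\varphi(c+\tau)-p(\tau)\|_\infty\le\frac{(n/2)^r}{r!}\le4^n2^{-r}. \tag{2}$$
The coefficient of $\tau^\alpha$ in each component of $p$ has absolute value at most $1/\alpha!$. So for complex $\tau$ with $\|\tau\|_\infty\le2$ we have $\|p(\tau)\|_\infty\le e^{2n}\le8^n$, that is, $p(\tau)\in\Delta$.

Write $P(p(\tau))=\sum_\alpha c_\alpha(P)\tau^\alpha$. Each $c_\alpha$ is linear in $P$. By (1) and Cauchy's estimate, an admissible $P$ satisfies
$$|c_\alpha(P)|\le A\,2^{-|\alpha|}. \tag{3}$$

*Pigeonhole.* There are $2^{d^{n+1}}=2^{3r^n}$ admissible polynomials with non-negative coefficients. There are at most $r^{n-1}$ indices $\alpha\in\mathbb N^\mu$ with $|\alpha|<r$. Divide $[-A,A]$ into at most $2^{2r}$ intervals of length at most $2^{-r}$. For each of these indices, record which interval contains $c_\alpha(P)$.

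There are at most $2^{2r^n}$ possible records, so two distinct polynomials have the same record. Their difference $P$ is non-zero and admissible, and $|c_\alpha(P)|\le2^{-r}$ whenever $|\alpha|<r$. Together with (3), this gives, for $\|\tau\|_\infty\le1/2$,
$$|P(p(\tau))|\le2^{-r}\sum_\alpha2^{-|\alpha|}+A\sum_{|\alpha|\ge r}4^{-|\alpha|}\le2^{n+1}A\,2^{-r}. \tag{4}$$

*Smallness on $X$.* Every $x\in X$ is within $2^{-r}$ of a point $\varphi(c+\tau)$, for one of the maps $\varphi$. By (2), we have $\|x-p(\tau)\|_\infty\le(1+4^n)2^{-r}$. Both $x$ and $p(\tau)$ lie in the convex set $\Delta$. So (1) and (4) show that the polynomial constructed for $\varphi$ satisfies
$$|P(x)|\le\big(2^{n+1}+n(1+4^n)\big)A\,2^{-r}\le A^2\,2^{-r}\le2^{-3r/4}<2^{-T}.$$
This proves (i). ∎

### 3.2 Proof of Theorems 1 and 3 via induction on the dimension

The induction must allow sets whose degree grows with $L$, because we will intersect $S$ with the auxiliary hypersurfaces. This is why we need polynomial dependence on $D$ throughout.

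**Proposition 12.** *Fix $n$ and $F$. Every $S\subseteq[0,1]^n$ in $\Omega(F,D)$ is decided at size $L$ by a family of length $\mathrm{poly}(D,L)$.*

*Proof.* We use induction on $n$, for all $F$ at once. For $n=0$ the empty family suffices.

Let $n\ge1$, and let $X$ be the boundary of $S$ in $\mathbb R^n$. Then $X\subseteq[0,1]^n$ and $\dim X<n$. By Proposition 5(c), $X$ is in $\Omega(O(1),\mathrm{poly}(D))$. Take $T$ and $P_1,\dots,P_s$ from Proposition 11. Let $\mathcal Q$ consist of

- the polynomials $P_j$ and their non-zero partial derivatives of all orders;
- the polynomials $2^TP_j-1$ and $2^TP_j+1$.

Enlarge $\mathcal Q$ to $\mathcal Q^*$ by Proposition 9. This family has length $\mathrm{poly}(D,L)$, and it has $\mathrm{poly}(D,L)$ sign sets, all connected. Consider a sign set $R$ that meets $\Sigma_n(L)$.

*Case 1: no $P_j$ vanishes on $R$.* At a point of $R\cap\Sigma_n(L)$, property (ii) gives $|P_j|>2^{-T}$ for all $j$. The signs of $2^TP_j\pm1$ are constant on $R$, so these inequalities hold on all of $R$. By property (i), $R$ does not meet $X$. Since $R$ is connected, it is contained in $S$ or disjoint from $S$.

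*Case 2: some $P_j$ vanishes on $R$.* Consider the non-zero partial derivatives of $P_j$ that vanish on $R$, including $P_j$ itself. Choose one, $Q$, of maximal order. It is not constant, so $\partial_iQ$ is a non-zero polynomial for some $i$. By maximality, and because its sign is constant on $R$, the polynomial $\partial_iQ$ has no zero on $R$.

Let $\pi_R$ be the projection that deletes coordinate $i$. We claim that $\pi_R$ is injective on $R$. Suppose that two points of $R$ have the same image. Fixing their common coordinates turns $Q$ into a univariate polynomial, which is non-zero because $\partial_iQ\ne0$ on $R$. The $i$-th coordinates of both points are roots of this polynomial, and its derivatives have the same signs at both. By Thom's lemma the two points coincide.

Put $S_R=\pi_R(S\cap R)\subseteq[0,1]^{n-1}$. Injectivity gives
$$x\in S\iff\pi_R(x)\in S_R\qquad\text{for all }x\in R. \tag{5}$$
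The set $R$ is an intersection of $\mathrm{poly}(D,L)$ sign conditions on polynomials of degree $\mathrm{poly}(D,L)$. By Proposition 5, the set $S_R$ therefore lies in $\Omega(F',D')$, where $F'$ depends only on $n$ and $F$, and $D'\le\mathrm{poly}(D,L)$. By induction, $S_R$ is decided at size $L$ by a family $\mathcal P_R$ of length $\mathrm{poly}(D,L)$. We regard its members as polynomials in $n$ variables that do not involve $x_i$.

Let $\mathcal P$ be the union of $\mathcal Q^*$ and all the families $\mathcal P_R$. Its length is $\mathrm{poly}(D,L)$. Suppose that $x,y\in\Sigma_n(L)$ lie in the same sign set of $\mathcal P$. They then lie in the same sign set $R$ of $\mathcal Q^*$. In Case 1, both are in $S$ or neither is. In Case 2, their projections belong to $\Sigma_{n-1}(L)$ and lie in the same sign set of $\mathcal P_R$. So both projections are in $S_R$ or neither is, and (5) finishes the proof. ∎

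*Proof of Theorem 3.* Take $S'$ from Proposition 10, and apply Proposition 12 to it at size $6L^2$. Since $F$ and $D$ are constants, the resulting family has length $\mathrm{poly}(L)$. Compose its members with $\psi$, and multiply by powers of $2$ to clear denominators. The new family has polynomial length and decides $S$ at size $L$. ∎

*Proof of Theorem 1.* An input of length at most $L$ describes a point of $\Sigma_n(L)$. The advice has two parts:

1. the family $\mathcal P$ given by Theorem 3;
2. the list of sign vectors that $\mathcal P$ takes on $S\cap\Sigma_n(L)$.

The list has polynomial length by Proposition 9. On input $x$, the algorithm computes the sign of each member of $\mathcal P$ at $x$, using Proposition 7. It accepts if the resulting vector is in the list. This takes polynomial time, and it is correct because $\mathcal P$ decides $S$ at size $L$.

For rational $x$, clear denominators. Each sign is then the sign of a sum of polynomially many products of polynomially many integers. Iterated addition and multiplication are in $\mathrm{TC}^0$ [HAB02], and so is the comparison with the list. ∎

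### 3.3 Proof of Theorem 2 via definability of powers

In each case we reduce the problem, in polynomial time, to membership in finitely many fixed sub-Pfaffian sets. The exponents become coordinates of the input point.

If $m\in\mathbb N$ has parity $b\in\{0,1\}$, then $z=y^m$ is equivalent to
$$
\begin{aligned}
&(m=0\wedge z=1)\ \vee\ (m>0\wedge y=0\wedge z=0)\\
&\vee\ \exists u\,\big(y=e^u\wedge z=e^{mu}\big)\ \vee\ \exists u\,\big(y=-e^u\wedge z=(1-2b)e^{mu}\big).
\end{aligned}\tag{6}
$$
This is a single formula in the real variables $y,z,m,b$.

*Item 1.* Let $y_1,\dots,y_h$, with $h\le2k$, be the values of the inputs and the additive gates, in topological order. Every gate computes a monomial in the $y_j$. In a circuit with $s$ gates its exponents are at most $2^s$, and they can be computed in polynomial time.

Thus each $y_i$ is an input, or a sum or difference of two monomials in the earlier $y_j$. The output is one further monomial. There are finitely many possible shapes for this system. For each shape, (6) expresses positivity of the output as an existential formula in the inputs, the exponents and their parities. These are $O(k^2)$ integers of polynomial length, so Theorem 1 applies.

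*Item 2.* By (6), the relation $z=f(x)$ is sub-Pfaffian in $x$, $z$ and the coefficients, exponents and parities of $f$. This handles sign evaluation. It also handles feasibility of systems, which has finitely many shapes.

For fixed $j$, the statement "$f$ has at least $j$ distinct real roots smaller than $q$" is existential. By Descartes' rule of signs, only $j\le2k-1$ matters. By Cauchy's bound, the roots lie in an interval whose endpoints have polynomial length. Taking $q$ beyond this interval gives the number of roots. Binary search over $q\in2^{-\ell}\mathbb Z$ then gives each root to $\ell$ places.

*Item 3.* Let $A$ be $m\times m$. If $N<m$, compute $A^N$ directly. Otherwise, let $E_\lambda$ be the spectral projector of the eigenvalue $\lambda$. Then
$$f(A^N)=\sum_{\lambda\ne0}\gamma_\lambda\lambda^N,\qquad \gamma_\lambda=\sum_{j<m}\binom Nj\lambda^{-j}f\big((A-\lambda I)^jE_\lambda\big).$$
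The field $\mathbb Q(\lambda)$ has degree at most $k$. Linear algebra over this field computes $\gamma_\lambda$ in polynomial time. We obtain the real and imaginary parts of $\lambda$ and $\gamma_\lambda$ as real algebraic numbers of polynomial size.

The power $\lambda^N$ winds around the origin exponentially often, so we supply the number of turns as an extra coordinate. Compute an approximation $\tilde\theta$, with error at most $1/N$, to some argument $\theta\in[-2\pi,2\pi]$ of $\lambda$. Then compute an integer $\kappa$ with $|N\tilde\theta-2\pi\kappa|\le4$. Both steps take polynomial time. Consider the formula
$$\exists u,\theta,\vartheta:\quad |\theta|,|\vartheta|\le2\pi,\quad \lambda=e^ue^{i\theta},\quad \vartheta=N\theta-2\pi\kappa,\quad z=e^{Nu}e^{i\vartheta}.$$
Written in real and imaginary parts, it is sub-Pfaffian. It has a solution, because the argument we approximated satisfies $|N\theta-2\pi\kappa|\le5$. Every solution has $z=\lambda^N$, because $N$ and $\kappa$ are integers.

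Hence $f(A^N)\ge t$ is membership of a point with $O(k)$ algebraic coordinates in one of finitely many sub-Pfaffian sets, one for each number of non-zero eigenvalues.

*Item 4.* Write $a_i^{q_i}=e^{q_iu_i}$ with $e^{u_i}=a_i$. For the cosine sum, first reduce each $q_i$ modulo $1$. Both sign conditions are then sub-Pfaffian in the $c_i$, $q_i$ and $a_i$. ∎

**Remark 13.** Theorem 1 also gives correct rounding. Let $f$ be a real function with a sub-Pfaffian graph, such as any fixed composition of arithmetic operations, $\exp$, $\log$ and $\operatorname{erf}$. The comparisons between $f(x)$ and $m2^j$ are sub-Pfaffian in $(x,m,j)$. Binary search therefore rounds $f(x)$ correctly to a floating-point number with an $L$-bit mantissa and an $L$-bit exponent, or detects that it is out of range. The circuit has polynomial size, however much cancellation occurs in evaluating $f$.

**Remark 14.** Analyticity alone is not enough for Theorem 1. Appendix A constructs an entire function for which the corresponding sign problem is not in P/poly.

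## 4 Summary and Conclusion

On algebraic inputs of bounded size, every fixed exponential or sub-Pfaffian condition agrees with a semialgebraic condition of polynomial length. Advice can therefore replace separation bounds in fixed dimension. The proof does not show that extremely close ties never happen. It shows that they are confined to a few hypersurfaces, and that the same holds again inside each hypersurface.

The advice is not constructed efficiently, and for a general formula we do not know that it is computable. Several questions remain.

1. Are the problems of Theorem 2 in P, or at least in the polynomial hierarchy? The first case to consider is Koiran's trinomial problem.
2. How slowly can the exponent of the circuit size grow with the number of additions? Can it be made independent of that number?
3. Is there a common generalization of Theorem 1 and the result of [BD23]? A test case is the sign of $\sum_{t=1}^k\delta_t\sqrt{N+t}$, with $N$ in binary and the signs $\delta_t$ part of the input.
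4. Does the question of [BD23], whether SSR is in P/poly, have a positive answer? Our method would need auxiliary polynomials whose description is polynomial in the number of variables.

## Appendix A. An analytic set without small circuits

The following adapts the construction of analytic curves with many rational points; see [Pil04, Example 7.5]. Rational inputs are written as fractions, not necessarily reduced, and may be padded with leading zeros.

**Proposition 15.** *There is an entire function $f$, real on $\mathbb R$, such that $\{(x,y)\in\mathbb Q^2:0\le x\le1,\ y<f(x)\}$ is not in $\mathrm{P/poly}$.*

*Proof.* We construct $f_j\in\mathbb Q[x]$ and rationals $\varepsilon_j>0$, starting from $f_1=0$ and $\varepsilon_0=1$.

Given $f_j$, there is a constant $c$ such that, for every $m\ge2$, the map
$$i\longmapsto\big(i/2^m,\ f_j(i/2^m)\big),\qquad0\le i<2^m,$$
has outputs of length $cm$ and circuits of size at most $m^c$. By counting, for large $m$ there is a Boolean function $h$ on $m$ bits that has no circuit of size $m^c+(cm)^j$. Fix such $m$ and $h$.

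Choose $g_j\in\mathbb Q[x]$ with $g_j(i/2^m)=2h(i)-1$ for all $i$. Choose $\varepsilon_j$ so small that $|\varepsilon_jg_j(z)|\le\varepsilon_{j-1}/3$ on the disc $|z|\le j$. In particular, $\varepsilon_j\le\varepsilon_{j-1}/3$. Put $f_{j+1}=f_j+\varepsilon_jg_j$.

The polynomials $f_j$ converge locally uniformly to an entire function $f$. On $[0,1]$ we have
$$|f-f_{j+1}|\le\sum_{l>j}\varepsilon_{l-1}/3\le\varepsilon_j/2.$$
So at stage $j$ we have $f_j(i/2^m)<f(i/2^m)$ exactly when $h(i)=1$. A circuit of size $(cm)^j$ for the language at length $cm$ would then give a circuit of size $m^c+(cm)^j$ for $h$, which is impossible. Since $j$ is arbitrary, the language does not have polynomial-size circuits. ∎
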